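\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{question}{Question}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}
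\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fG}{\mathfrak G}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cone}{cone}

\begin{document}
\title{On the derived category of hyperelliptic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every phantom category defined over a number field is an admissible subcategory of the derived category of a free quotient of an abelian variety. This disproves the conjecture of Belmans, Demleitner and N\'u\~nez that hyperelliptic varieties have indecomposable derived categories. The examples have irregularity zero and a canonical cover of degree three.
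\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth complex projective variety $X$ is \emph{hyperelliptic} if it is the quotient of an abelian variety by a finite group acting freely, and not only by translations. In dimension two these are the bielliptic surfaces. A basic problem is to compare the invariants of $X$ with those of its covers. For the Brauer group of a bielliptic surface this was done by Ferrari, Tirabassi and Vodrup \cite{FTV}, who followed Beauville's work on Enriques surfaces \cite{Be} and found which classes die on the canonical cover. Here we make the comparison for the derived category, in arbitrary dimension.

The canonical cover of $X$ has trivial canonical bundle. By Serre duality its derived category is \emph{indecomposable}, that is, it has no nontrivial semiorthogonal decomposition. The line bundles on an Enriques surface show that this property need not descend along a canonical cover. It does descend to bielliptic surfaces \cite{KO,Ok}.

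\begin{question}
Is the derived category of every hyperelliptic variety indecomposable?
\end{question}

Belmans, Demleitner and N\'u\~nez conjectured that it is \cite{BDN}. Building on Kawatani--Okawa \cite{KO} and Pirozhkov \cite{Pi}, they proved this when the group is cyclic, when $q(X)\geq\dim X-2$, and when the Albanese fiber has trivial canonical bundle. These cases cover all threefolds.

We show that the answer is no. By a \emph{phantom} we mean a nonzero smooth and proper dg algebra $\cP$ with $K_0(\cP\otimes\cP^{\op})=0$. All additive invariants of such an algebra vanish. Categories with vanishing Grothendieck group and Hochschild homology were first found on varieties of general type \cite{GO,BGKS}, and later on rational surfaces \cite{Kr}.

\begin{introthm}\label{thmA}
Let $\cP$ be a phantom defined over a number field $k\subset\C$. There is a hyperelliptic variety $X$, with $q(X)=0$ and $\omega_X$ of order $3$, such that $\Perf(\cP\otimes_k\C)$ is an admissible subcategory of $\Db(X)$. In particular, in every sufficiently large dimension there is a hyperelliptic variety whose derived category is decomposable.
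\end{introthm}

We know of no earlier phantom on a variety with torsion canonical bundle. The variety $X$ is built from the curve and the automorphisms that define the bielliptic surfaces of type 5 in the numbering of \cite{FTV}. It is a tower of genus one fibrations over a fixed hyperelliptic variety $X_0$, and most of the work takes place on $X_0$. Write $\Db(A_2)$ for the derived category of the quiver $\bullet\to\bullet$.

\begin{introthm}\label{thmB}
There are a hyperelliptic variety $X_0$ and a line bundle $\cL$ of order $3$ on it with the following property. For every $\cP$ as above there are an integer $m$ and a fully faithful functor
$$\Phi:\Perf(\cP\otimes_k\C)\longrightarrow\Db(X_0)\otimes\Db(A_2)^{\otimes m}$$
such that $\Hom(\Phi a,\Phi b\otimes\cL^{j})=0$ for all objects $a,b$ and for $j=1,2$.
\end{introthm}

We have to find an object whose endomorphism algebra is exactly $\cP$, although the Hochschild cohomology of $X_0=A/G$ maps to the endomorphisms of every object. This cohomology is the invariant part of the exterior algebra $R=\HH^*(A)$. We remove it in four steps.
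\begin{itemize}
\item A counting argument of Gilbert--Varshamov type gives an action of $G$ for which every nonconstant invariant in $R$ is highly decomposable.
\item Using this, we construct an $R$-algebra and a module whose only invariant endomorphisms are the scalars. This algebra need not be finitely presented.
\item We replace it by a finitely presented algebra without changing the invariant endomorphisms, as in Quillen's plus construction. There is an obstruction in $K$-theory, which vanishes after tensoring with $\cP$.
\item A theorem of Efimov then moves the module into a category with a full exceptional collection, and this category embeds in some $\Db(A_2)^{\otimes m}$.
\end{itemize}
The interplay between phantoms and finiteness obstructions is due to Efimov \cite{Ef1}. Auslander algebras are used as in \cite{KL}. Lemma \ref{lem:nil} follows the pattern of the Thomason--Neeman localization theorem, and its complexes without invariants are analogues of the modules without cohomology of \cite{BCR}.

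Section \ref{sec:back} collects the tools. We construct $X_0$ in Section \ref{sec:X0}, and carry out the second and third steps in Sections \ref{sec:kill} and \ref{sec:finite}. Both theorems are proved in Section \ref{sec:proofs}. The Appendix contains the embedding used in the last step.

\begin{notation}
Until the final base change to $\C$ we work over $k$, enlarged so as to contain a primitive cube root of unity $\zeta$. Algebras and modules are dg, and all functors are derived. Thus $\Hom$ and $\End$ denote complexes. The fiber of a morphism is $\fib=\cone[-1]$, and $V^\vee$ is the $k$-linear dual of $V$. A complex is \emph{finite} if its total cohomology is finite dimensional.
\end{notation}

\section{Background and preliminary results}\label{sec:back}

\subsection{Phantoms and finiteness}
If $\cP$ is a phantom, then
\begin{equation}\label{eq:K0}
K_0(\cP\otimes\mathcal D)=0\quad\text{for every algebra }\mathcal D.
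\end{equation}
Indeed, a perfect module $V$ is the image of the diagonal bimodule under the exact functor $-\otimes_\cP V$, and the diagonal has class zero. In particular phantoms remain phantoms after a field extension.

\begin{ex}\label{ex:Krah}
Krah's non-full exceptional collection on a blow-up of $\mathbb P^2$ in ten points \cite{Kr} needs only the vanishing of $H^0$ for finitely many line bundles. So the points can be chosen rational. The surface has a full exceptional collection, and Krah's collection is a basis of $K_0$. Hence its orthogonal complement is a phantom over $\Q$.
\end{ex}

An algebra is \emph{homotopically finitely presented} (hfp) if it is a compact object in the homotopy theory of dg algebras. Smooth and proper algebras are hfp, and hfp algebras are smooth \cite{TV}. We use two theorems on $K_0$.

\begin{thm}[Thomason \cite{Th}]\label{thm:Th}
Let $\mathcal S$ be a strictly full triangulated subcategory of an essentially small triangulated category $\mathcal D$, and suppose that every object of $\mathcal D$ is a summand of an object of $\mathcal S$. Then every object with class zero in $K_0(\mathcal D)$ belongs to $\mathcal S$.
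\end{thm}

\begin{thm}[Efimov \cite{Ef1}, see also \cite{Ef2}]\label{thm:Ef}
Let $\fG$ be an hfp algebra over a field. Suppose that its diagonal bimodule has class zero in $K_0(\fG\otimes\fG^{\op})$. Then $\fG$ is Morita equivalent to a dg quotient of a proper pretriangulated dg category with a full exceptional collection.
\end{thm}

\subsection{Weights}
Let $G$ be a finite abelian group of exponent $3$. A \emph{graded} complex has an action of $G$ and an extra $\Z$-grading, the \emph{weight}, which does not affect signs. Both are preserved by the differential. Morphisms preserve weights and commute with $G$, whereas $\Hom$ and $\End$ contain the maps of all weights and carry an action of $G$. A complex \emph{lies in} a set of weights if its cohomology does. We write $V(w,\chi)$ for $V$ with weights raised by $w$ and action twisted by the character $\chi$. Over an algebra concentrated in weights $\geq0$, the part $V_{>w}$ of a module $V$ is a submodule, with quotient $V_{\leq w}$.

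For a graded algebra $\cB$ and an interval $I$, let $\Perf_I(\cB)$ be the thick subcategory generated by the modules $\cB(w,\chi)$ with $w\in I$. The following facts are checked on generators.
\begin{itemize}
\item[(W1)] If $V\in\Perf_I(\cB)$ and $V'$ has no cohomology with weight in $I$, then every morphism $V\to V'[i]$ is zero.
\item[(W2)] Let $\cB'\to\cB$ be a map of algebras concentrated in weights $\geq0$ which is a quasi-isomorphism in weights $\leq L$. If $I$ has length at most $L$, then base change is an equivalence $\Perf_I(\cB')\to\Perf_I(\cB)$.
\end{itemize}

\subsection{Attaching cells}
Let $Y$ be a cofibrant bimodule over an algebra $\cB$, and let $\psi:Y\to\cB[1]$ be a morphism. We denote by $\cB\langle Y\rangle$ the tensor algebra of $Y$ over $\cB$, with $\psi$ added to the differential. If $\cB$ is hfp and $Y$ is perfect, then $\cB\langle Y\rangle$ is hfp, since it is a homotopy pushout of hfp algebras.

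Given a map of algebras $\cB\to\cB'$, a morphism of $\cB$-bimodules $Y\to\cone(\cB\to\cB')$ determines such a $\psi$ and a factorization $\cB\to\cB\langle Y\rangle\to\cB'$. The standard resolution of the diagonal of a tensor algebra (see \cite{Ke}) gives an exact triangle
\begin{equation}\label{eq:cell}
\cB'\otimes_\cB Y\otimes_\cB\cB'\longrightarrow\cB'\otimes_\cB\cB'\longrightarrow\cB'\otimes_{\cB\langle Y\rangle}\cB'.
\end{equation}
Its first arrow is induced by the map $\cone(\cB\to\cB')\to\cB'\otimes_\cB\cB'$, $b\mapsto b\otimes1-1\otimes b$. This construction and triangle also make sense for graded algebras over a commutative graded algebra.

\section{The base of the tower}\label{sec:X0}

\subsection{The group action}
Let $E$ be the curve $y^2=x^3+1$, with its automorphism $\rho(x,y)=(\zeta x,y)$ of order $3$. The point $\eta=(0,1)$ has order $3$ and is fixed by $\rho$, so the translation $t_\eta$ commutes with $\rho$. Put
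$$c=10^{17},\qquad n=1000c,\qquad G=\mathbb F_3^{200c},$$
and divide $\{1,\dots,n\}$ into $10c$ \emph{blocks} of size $100$.

\begin{lemma}\label{lem:code}
There are linear forms $\alpha_i,\beta_i:G\to\mathbb F_3$, for $1\leq i\leq n$, with the following properties.
\begin{itemize}
\item[(a)] For each $g\neq0$ there is an $i\geq2$ with $\alpha_i(g)=0$ and $\beta_i(g)\neq0$.
\item[(b)] If $u\in\{0,1,2\}^n$ is nonzero and $\sum u_i\alpha_i=0$, then $\sum_{i\in b}u_i\geq2$ for at least $c$ blocks $b$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose the forms uniformly and independently. Then (a) fails with probability at most $3^{200c}(7/9)^{n-1}$, which is less than $1/2$ because $3(7/9)^5<0.86$.

At most $2^{10c}\,3^{100c}\,101^{10c}$ vectors $u$ have fewer than $c$ blocks with sum $\geq2$. Each nonzero one satisfies $\sum u_i\alpha_i=0$ with probability $3^{-200c}$. So (b) fails with probability at most $(202/3^{10})^{10c}<1/2$.
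\end{proof}

Let $g\in G$ act on the $i$-th factor of $\tilde A=E^n$ by $\rho^{\alpha_i(g)}t_\eta^{\beta_i(g)}$. Let $\tau$ be the translation by $(\eta,0,\dots,0)$. By (a), the group $G\times\langle\tau\rangle$ acts freely. We set
$$A=\tilde A/\langle\tau\rangle,\qquad X_0=A/G,$$
and let $\cL$ be the line bundle of order $3$ attached to the cover $\tilde A/G\to X_0$. The pullbacks of $\cL$ and $\cL^2$ to $A$ are nontrivial elements of $\Pic^0(A)$, since $\tilde A$ is connected.

Put
$$W=H^1(A,\cO_A)\oplus H^0(A,T_A),\qquad R=\textstyle\bigwedge W,$$
with $W$ in degree $1$ and weight $1$. Each factor $E$ contributes two lines to $W$, and by Serre duality they have the same character, $\zeta^{\alpha_i}$ up to a common choice of sign. Thus $W=\bigoplus_bW_b$, summed over the blocks, with $\dim W_b=200$. Let
$$\fa_0=\bigoplus_b\textstyle\bigwedge^2W_b,\qquad S=\Sym(\fa_0),\qquad\fa=\fa_0S.$$
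Here $\fa_0$ has degree $2$ and weight $2$, and $R$ is an $S$-algebra. Applying (b) to monomials gives
\begin{equation}\label{eq:deep}
R^G_{>0}\subset\fa^cR.
\end{equation}

\subsection{An $R$-linear model}
\begin{lemma}\label{lem:Lambda}
There is an $R$-algebra $\Lambda$ with a compatible action of $G$ such that $\Perf(\Lambda)\simeq\Db(A)$ equivariantly, $\Perf(\Lambda\rtimes G)\simeq\Db(X_0)$, and the map $R\to\Hom_{\Lambda\otimes_k\Lambda^{\op}}(\Lambda,\Lambda)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Let $p:A^\natural\to A$ be the universal vector extension, with kernel $H^1(A,\cO_A)^\vee$. Torsion points lift uniquely to torsion points, so the action of $G$ lifts to $A^\natural$. Choose a basis $v_i$ of the invariant vertical vector fields, with dual basis $\theta_i$. Choose a basis $\partial_i$ of a $G$-stable complement in the Lie algebra of $A^\natural$, and let $\xi_i$ be the image of $\partial_i$ in $H^0(A,T_A)$. The $\theta_i$ and $\xi_i$ form a basis of $W$.

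Let $\mathcal D$ be the sheaf of differential operators generated by $p_*\cO$ and the $\partial_i$. Give $\mathcal R=\mathcal D\otimes R$ the $R$-linear differential
$$df=\textstyle\sum_i\theta_i\,v_i(f)\quad(f\in p_*\cO),\qquad d\partial_i=\xi_i.$$
This is a well defined derivation because the vector fields commute. Filter $\mathcal R$ by the total degree in the $\partial_i$ and $\xi_i$. The associated graded complex is the tensor product of the relative de Rham complex of $p$ and the de Rham complex of $k[\partial_1,\dots,\partial_n]$. Hence $\cO_A\to\mathcal R$ is a quasi-isomorphism.

Let $\mathcal G$ be the pullback of a vector bundle generating $\Db(X_0)$. Let $\Lambda$ be the \v Cech algebra of $\mathcal G\otimes_{\cO}\mathcal R\otimes_{\cO}\mathcal G^\vee$ for an affine cover pulled back from $X_0$. It is equivariantly quasi-isomorphic to $\End(\mathcal G)$, which gives the two equivalences.

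By the Hochschild--Kostant--Rosenberg theorem, $\HH^*(A)$ is the exterior algebra on $\HH^1(A)=H^1(\cO_A)\oplus H^0(T_A)$. The $\theta_i$ project to a basis of the first summand, by the universal property of $A^\natural$. The projection to the second summand is computed on an affine open set. There $\theta_i=du_i$ for a fiber coordinate $u_i$, which commutes with $\cO_A$, while $\xi_i=d\partial_i$. So this projection sends $\theta_i$ to $0$ and $\xi_i$ to $\pm\xi_i$. Thus $W\to\HH^1(A)$ is an isomorphism, and the lemma follows.
\end{proof}

\section{Removing the invariant classes}\label{sec:kill}

In this section and the next, algebras and modules are graded. For an $R$-algebra $\cB$ we put $\cB^e=\cB\otimes_R\cB^{\op}$, and a bimodule is a $\cB^e$-module.

If $V$ is an $S$-algebra or an $S$-module, we compute $R\otimes_SV$ by the Koszul complex $R\otimes\bigwedge(\fa_0[1])\otimes V$. It is perfect over $R$ when $V$ is finite dimensional. Put
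$$R_s=R\otimes_S(S/\fa^s),\qquad B_s=R_s^G.$$
These are commutative algebras, equal to $k$ in weight zero. Our aim is the following statement.

\begin{prop}\label{prop:N}
There are a finite $R_c$-bimodule $N$ and an invariant cocycle $1_N\in N$ of degree and weight zero such that the map
$$R_c\oplus R_c\longrightarrow N,\qquad(b,b')\longmapsto b\,1_N-1_N\,b',$$
has a fiber whose invariant cohomology is $k$, spanned by $(1,1)$.
\end{prop}

We need two lemmas. Put $\kappa=20000$; it is important that this number does not depend on $c$.

\begin{lemma}\label{lem:pro}
Let $1\leq s\leq c$. The cohomology of $B_s$ of positive weight lies in weights $\geq2s$, and the map $B_{s+\kappa}\to B_s$ is zero on cohomology of positive weight.
\end{lemma}

\begin{proof}
The map $R\to R_s$ is a quasi-isomorphism in weights $<2s$, so the first claim follows from \eqref{eq:deep}.

We have $H^*(R_s)=\bigoplus_i\Tor^S_i(R,S/\fa^s)$. The invariant part of $\Tor_0=R/\fa^sR$ is $k$, again by \eqref{eq:deep}. It remains to show that the transition map vanishes on $\Tor_i$ for $i>0$.

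Let $P_b$ be the minimal free resolution of $\bigwedge W_b$ over $\Sym(\bigwedge^2W_b)$. By the Koszul complex, its generators have weights between $0$ and $200+2\binom{200}2=2\kappa$. So every weight preserving linear endomorphism of $P_b$ sends $\fa^{j+\kappa}P_b$ into $\fa^jP_b$.

Choose a linear section of $P_b\to\bigwedge W_b$ which preserves weights and the $\fa$-adic filtrations. It defines a projector $\pi_b$ of $P_b$. Choose a weight preserving homotopy $\sigma_b$ between $1$ and $\pi_b$. On the resolution $P=\bigotimes_bP_b$ of $R$, put $\pi=\bigotimes_b\pi_b$ and
$$\sigma=\sum_b\pi_1\otimes\dots\otimes\pi_{b-1}\otimes\sigma_b\otimes1\otimes\dots\otimes1.$$
Then $d\sigma+\sigma d=1-\pi$ and $\sigma(\fa^{j+\kappa}P)\subset\fa^jP$. Suppose that $z\in P$ has positive homological degree and $dz\in\fa^{s+\kappa}P$. Then $\pi z=0$, so $z\equiv d\sigma z$ modulo $\fa^sP$.
\end{proof}

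Call a module over an augmented algebra \emph{trivial} if it is isomorphic to a complex on which the algebra acts through $k$.

\begin{lemma}\label{lem:null}
Let $B^{(0)}\to B^{(1)}\to\dots\to B^{(r^2)}$ be maps of algebras concentrated in weights $\geq0$, equal to $k$ in weight zero, with trivial action of $G$. Suppose that their cohomology of positive weight lies in weights $\geq\mu$ and is killed by each map. Let $V$ be a finite $B^{(r^2)}$-module lying in $r\mu$ consecutive weights. Then $V$ is trivial over $B^{(0)}$.
\end{lemma}

\begin{proof}
Filter the reduced bar constructions $k\otimes_{B^{(i)}}k$ by length. Each map is zero on the cohomology of the graded pieces of positive length, so it lowers the induced filtration on cohomology by one. In weights $<r\mu$ only lengths $<r$ contribute. Dualizing, restriction along $r$ consecutive maps kills every class in $\Ext(k,k)$ whose weight is nonzero and of absolute value $<r\mu$.

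We show by induction on $j\leq r$ that a module lying in $j\mu$ consecutive weights is trivial after $(j-1)r$ restrictions. For $j=1$, truncate the module to these weights, and replace the algebra $B$ by the quasi-isomorphic subalgebra $k\oplus B_{\geq\mu}$. For $j>1$, let $V''$ be the quotient formed by the lowest $\mu$ weights, and let $V'$ be the complementary submodule. After $(j-2)r$ restrictions both are trivial. The connecting morphism $V''\to V'[1]$ is then a matrix of classes as above, so it vanishes after $r$ more restrictions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:N}]
Put $\tilde S=S/\fa^{c+\kappa}$, $\bar S=S/\fa^c$ and $I=\fa^c/\fa^{c+\kappa}$. Let $M=R\otimes_SI$, and let $\delta:R_c\to M[1]$ be the connecting map of the triangle $M\to R_{c+\kappa}\to R_c$.

Truncate $\bar S\otimes_{\tilde S}\bar S$ so as to keep only $\Tor_0=\bar S$ and $\Tor_1=I$. The difference of the two maps from $\bar S$ to this truncation has fiber $\tilde S$. Applying $R\otimes_S-$, we get an $R_c$-bimodule $N_0$ with a marked cocycle, such that
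$$\fib(R_c\oplus R_c\to N_0)\simeq R_{c+\kappa}.$$
We also get a triangle of bimodules $M[1]\to N_0\to R_c$, where the action on $M$ factors through the multiplication $R_c^e\to R_c$. Given a morphism of $R_c$-modules $M\to M_1$, let $N$ be the pushout of $N_0$ along $M[1]\to M_1[1]$. Then
\begin{equation}\label{eq:push}
\fib(R_c\oplus R_c\to N)\simeq\fib\bigl(R_c\xrightarrow{\ \delta\ }M[1]\to M_1[1]\bigr).
\end{equation}

Write $H^*(B_c)=k\oplus J$, with $J$ of positive weight. By Lemma \ref{lem:pro}, the map $\delta$ is injective on $J$, and it kills $k$. Choose a homogeneous complement $H$ to $\delta(J)$ in $H^*(M^G)$.

The complex $M$ lies in at most $2n+2\dim\fa_0+2\kappa<10^6c$ consecutive weights. Take $r=10^6$ and $s=c-r^2\kappa$, so that $s\geq c/2\geq\kappa$. Then $M$ is a module over $R_s$. By Lemma \ref{lem:pro}, we can apply Lemma \ref{lem:null} with $\mu=c$ to the chain $B_c\to B_{c-\kappa}\to\dots\to B_s$. So $M^G$ is a trivial $B_c$-module. Hence the inclusion of $H$ is induced by a morphism of $B_c$-modules $H\to M^G$, where $H$ is trivial.

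Let $w$ be the top weight of $M$, and put
$$M_1=\cone\bigl(R_c\otimes_{B_c}H\to M\bigr)_{\leq w}.$$
This module is finite, because the cone is bounded below in weight and finite in each weight. Since $(R_c\otimes_{B_c}H)^G=H$, we have $H^*(M_1^G)=H^*(M^G)/H\cong\delta(J)$. Now \eqref{eq:push} gives the result.
\end{proof}

\section{A finitely presented model}\label{sec:finite}

Give $\cP$ weight zero and the trivial action of $G$. Put $\cP^e=\cP\otimes_k\cP^{\op}$, and write $\cB_\cP=\cB\otimes_k\cP$. In this section we prove the following.

\begin{prop}\label{prop:model}
There exist
\begin{itemize}
\item an $R$-algebra $\cB$, obtained from a finite product of copies of $R$ by attaching finitely many perfect bimodules in succession,
\item an algebra $\fF=\cB_\cP\langle Y\rangle$, with $Y$ a perfect $\cB_\cP$-bimodule,
\item an $\fF$-module $\tilde F$ which is perfect over $R$ and has a commuting right action of $\cP$,
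\end{itemize}
such that $\cP^{\op}\to\End_\fF(\tilde F)^G$ is a quasi-isomorphism.
\end{prop}

\subsection{An Auslander algebra}
Let $\Gamma$ be the ordinary endomorphism algebra of the $S$-module $\bigoplus_{i=1}^cS/\fa^i$, where the $i$-th summand is generated in weight $c-i$. It is a finite dimensional $S$-algebra, and it has finite global dimension \cite{Au}. A map from the $i$-th to the $j$-th summand given by a form of degree $d\geq\max(0,j-i)$ in $\fa_0$ has weight $2d+i-j$. So $\Gamma$ is concentrated in weights $\geq0$, and its weight zero part is $k^c$. Let $e$ be the idempotent of the last summand, and put
$$\cF=R\otimes_S\Gamma,\qquad F=\cF e.$$
Both are perfect over $R$, and $\End_\cF(F)=R_c$. For an $\cF$-bimodule $Y$ put
$$h(Y)=\Hom_{\cF^e}\bigl(Y,\Hom_R(F,F)\bigr).$$
For every map of $R$-algebras $\cB\to\cF$, adjunction gives
\begin{equation}\label{eq:End}
\End_\cB(F)=h(\cF\otimes_\cB\cF).
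\end{equation}
We define $h$ on $\cF_\cP$-bimodules in the same way, using $F\otimes\cP$. The analogue of \eqref{eq:End} holds, and $h(Y\otimes\cP)=h(Y)\otimes\cP$.

Write $V^*=\Hom_R(V,R)=\Hom_k(V,\det W)$, a duality on finite $R$-modules. The bimodule $\Gamma^\vee$ is invertible, because $\Gamma$ has finite global dimension. By local duality over $S$, the bimodule $\cF^*$ is $R\otimes_S\Gamma^\vee$ up to a shift and a twist. So it is invertible too. Therefore $\nu=\cF^*\otimes_\cF-$ is an autoequivalence of the category of bimodules. The functors $\nu^{\pm1}$ preserve finite bimodules and perfect bimodules, and they change the corresponding intervals of weights by a bounded amount. Since $F^*=e\cF^*$, we have
\begin{equation}\label{eq:h}
h(Y)=(e\,\nu(Y)\,e)^*.
\end{equation}
For $\cF_\cP$-bimodules the right hand side becomes $\Hom_\cP(e\,\nu(Y)\,e,\det W\otimes\cP)$. Let $\chi_0$ be the character of $\det W$. It follows that a morphism $f$ induces a quasi-isomorphism on $h^G$ whenever $\nu(f)$ is a quasi-isomorphism on $\chi_0$-isotypic parts.

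\begin{lemma}\label{lem:Q}
There are a finite $\cF$-bimodule $Q$ and an action of $\cF^\sharp=\left(\begin{smallmatrix}\cF&Q\\0&\cF\end{smallmatrix}\right)$ on $F\oplus F$, extending that of $\cF\times\cF$, such that $\End_{\cF^\sharp}(F\oplus F)^G\simeq k$.
\end{lemma}

\begin{proof}
Take $N$ from Proposition \ref{prop:N}. The bimodule $\cF e\otimes_{R_c}N^*\otimes_{R_c}e\cF$ is bounded below in weight and finite in each weight. Truncating it above the weights of $N^*$ gives a finite bimodule $Q'$ with $eQ'e\simeq N^*$. Put $Q=\nu^{-1}(Q')$. By \eqref{eq:h} we have $h(Q)\simeq N$ as $R_c$-bimodules.

The cocycle $1_N$ is now a morphism $Q\otimes_\cF F\to F$, which defines the action. Since $\cF^\sharp=(\cF\times\cF)\langle Q\rangle$, the triangle \eqref{eq:cell} shows that the endomorphism complex is $\fib(R_c\oplus R_c\to N)$.
\end{proof}

\subsection{Approximating the simple modules}
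Each simple module of $\Gamma\otimes_k\Gamma^{\op}$ with trivial grading gives a map of algebras
$$\cF^e\longrightarrow\cN:=R\otimes_{S\otimes S}k.$$
These simple modules are perfect, so each map makes $\cN$ a perfect $\cF^e$-module. Restricting the $\cN$-module $k$ along these maps gives all simple $\cF^e$-modules, up to twists.

The algebra $\cN$ is the Chevalley--Eilenberg algebra of a two-step nilpotent Lie algebra $\fg=\fg_{-1}\oplus\fg_{-2}$. Here $\fg_{-1}=W^\vee$, the part $\fg_{-2}=(\fa_0\oplus\fa_0)^\vee$ is central, and the indices are weights. By \eqref{eq:deep} we have $\fg^G=0$. The next lemma is the point at which the phantom is needed.

\begin{lemma}\label{lem:nil}
For every $t\geq0$ there are morphisms $N_1\to k$ and $N_2\to k\otimes\cP$, both quasi-isomorphisms in weights $\leq t$, such that:
\begin{itemize}
\item[(i)] $N_1$ is a perfect $\cN$-module, and $G$ acts trivially on its cohomology;
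\item[(ii)] $N_2$ is a perfect $\cN\otimes\cP^e$-module, and $N_2^G\to\cP$ is a quasi-isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
The enveloping algebra $U$ of $\fg$ is Noetherian of global dimension $\dim\fg$, and $\End_U(k)\simeq\cN$. The contravariant functor $\mathbb D=\Hom_U(-,k)$ sends $U(w,\chi)$ to $k(-w,\chi^{-1})$. It sends finite $U$-modules to perfect $\cN$-modules. Since $\cP^e$ is smooth and proper, it also sends finite $U\otimes\cP^e$-modules to perfect $\cN\otimes\cP^e$-modules.

\smallskip
\emph{Step 1. For every $t$ there are a finite complex $T_t$ and a morphism $U\to T_t$ whose cone is built from the modules $U(w,1)$ with $w<-t$.}

Choose bases of eigenvectors $x_i$ of $\fg_{-1}$ and $z_j$ of $\fg_{-2}$. Let $q>t$ be a multiple of $3$. The elements $z_j^q$ are central, invariant, and form a regular sequence. So $\bar U=U/(z_j^q)$ is resolved by their Koszul complex.

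Let $\mathfrak l\subset\bar U$ be the Lie algebra generated by the invariant elements $x_i^q$. All commutators in $\bar U$ lie in the ideal $\mathfrak z$ generated by the central elements $z_j$. So brackets of length $l$ lie in $\mathfrak z^{l-1}$. As $\mathfrak z$ is nilpotent, $\mathfrak l$ is finite dimensional. Moreover $\bar U/\mathfrak z$ is a polynomial ring in the $x_i$, so $\bar U$ is a finitely generated right module over the Noetherian ring $U(\mathfrak l)$. Hence $T_t=\bar U\otimes_{U(\mathfrak l)}k$ is finite. It is the Chevalley--Eilenberg complex $\bar U\otimes\bigwedge\mathfrak l$, and $\mathfrak l$ is invariant and of weights $\leq-q$. This proves the claim. Taking $N_1=\mathbb D(T_t)$ gives (i).

\smallskip
From now on we work with perfect graded $U\otimes\cP^e$-modules. Let $\cT$ be the subcategory of finite ones, and let $\cQ$ be the Verdier quotient by $\cT$. Let $\cZ$ be the thick subcategory generated by the modules $U(w,\chi)\otimes\cP^e$ with $w<-t$ and $\chi\neq1$.

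\smallskip
\emph{Step 2. Every morphism $Z\to T$ with $Z\in\cZ$ and $T\in\cT$ factors through an object of $\cZ\cap\cT$.}

If $Z=U(w,\chi)\otimes\cP^e$, then by (W1) the morphism factors through $T_{t'}(w,\chi)\otimes\cP^e$ for large $t'$. The property passes to shifts and summands. Suppose that $Z=\cone(Z'\to Z'')$ and that it holds for $Z'$ and $Z''$. Factor $Z''\to T$ through $T''\in\cZ\cap\cT$. Then factor the induced morphism $Z'\to\fib(T''\to T)$ through $T'\in\cZ\cap\cT$. The given morphism factors through $\cone(T'\to T'')$.

\smallskip
It follows that every morphism $Z\to V$ in $\cQ$, with $Z\in\cZ$, is represented by a roof $Z\leftarrow Z_1\to V$ with $Z_1\in\cZ$. Indeed, given any roof $Z\leftarrow V_1\to V$, factor $Z\to\cone(V_1\to Z)$ through some $T'\in\cZ\cap\cT$ and take $Z_1=\fib(Z\to T')$. Therefore the objects of $\cQ$ isomorphic to objects of $\cZ$ form a triangulated subcategory $\mathcal S$.

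\smallskip
\emph{Step 3. For every perfect $\cP^e$-module $V$, the object $U\otimes V$ is a summand in $\cQ$ of an object of $\mathcal S$.}

Let $\Omega$ be an ordinary finitely generated graded $U$-module. Consider the submodule generated by the eigenvectors of weight $<-t$ with nontrivial character. The quotient of $\Omega_{<-t}$ by this submodule has trivial action of $G$. Since $\fg^G=0$, it is killed by $\fg$, so it is finite dimensional. Thus some finite sum of modules $U(w,\chi)$, with $w<-t$ and $\chi\neq1$, maps to $\Omega$ with finite dimensional cokernel.

Starting from $U$ and iterating, we obtain, modulo finite complexes, a triangle
$$Z\longrightarrow U\longrightarrow\Omega[l]$$
with $Z$ a bounded complex of such sums, $\Omega$ an ordinary module, and $l>\dim\fg$. The last arrow is represented by a class in $\Ext^l_U(U_{\leq w},\Omega)$ for some $w$, so it is zero. Hence $U$ is a summand of $Z$ modulo finite complexes. Now tensor with $V$.

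\smallskip
\emph{Step 4.} By Step 3, $V\mapsto U\otimes V$ is an exact functor from $\Perf(\cP^e)$ to the thick closure of $\mathcal S$ in $\cQ$. As $K_0(\cP^e)=0$, Theorem \ref{thm:Th} shows that $U\otimes\cP^\vee$ lies in $\mathcal S$. By the description of roofs above, there is a morphism $Z\to U\otimes\cP^\vee$ with $Z\in\cZ$ and with finite cone $T$.

Put $N_2=\mathbb D(T)$. The cone of $N_2\to k\otimes\cP$ is $\mathbb D(Z)$. It lies in weights $>t$ and has no invariant cohomology. This proves (ii).
\end{proof}

\begin{lemma}\label{lem:approx}
For every $d\geq0$ there is a constant $C$ with the following property. For every $L$ and every finite $\cF$-bimodule $Y$ lying in weights $[L,L+d]$, there are an object $Y^+\in\Perf_{[L-C,L+C]}(\cF_\cP^e)$ and a morphism $Y^+\to Y\otimes\cP$ inducing a quasi-isomorphism on $h^G$.
\end{lemma}

\begin{proof}
After applying $\nu$ and shifting weights, it is enough to prove the following statement. For all $d$ and $t$ there is a $C$ such that every finite $Y$ lying in weights $[0,d]$ admits a morphism $Y^+\to Y\otimes\cP$, with $Y^+\in\Perf_{[-C,C]}$, which is a quasi-isomorphism in weights $\leq t$ and on $\chi_0$-isotypic parts.

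If $d=0$, then $Y$ is a sum of shifts of simple modules $k(0,\chi)$. For such a module we restrict from $\cN$ the module $N_1(0,\chi)\otimes\cP$ if $\chi\neq\chi_0$, and the module $N_2(0,\chi_0)$ if $\chi=\chi_0$. These restrictions are perfect. There are finitely many of them, so one constant $C$ works for all $Y$.

If $d>0$, then $Y$ is the fiber of a morphism $Y_{\leq0}\to Y_{>0}[1]$. First choose $(Y_{\leq0})^+$, in $\Perf_{[-C_1,C_1]}$. Then choose $(Y_{>0})^+$ by induction, with $t$ replaced by $\max(t,C_1)$. By (W1), the composite $(Y_{\leq0})^+\to Y_{>0}\otimes\cP[1]$ lifts to $(Y_{>0})^+[1]$. Let $Y^+$ be the fiber of a lift. All the bounds depend only on $d$ and $t$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:model}}
Apply Lemma \ref{lem:approx} to the bimodule $Q$ of Lemma \ref{lem:Q}, obtaining $Q^+\to Q\otimes\cP$ with $Q^+\in\Perf_I(\cF^e_\cP)$ for some bounded interval $I$. Let $d$ be the top weight of $\cF^e$, and let $C$ be the constant of Lemma \ref{lem:approx} for $d$. Fix an integer $L$ larger than $2C$ and than the length of $I$.

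Start from $R\otimes k^c$, and attach finitely many generators in each of the weights $1,\dots,L$ in turn, so as to kill the cohomology of the cone of the map to $\cF$ in that weight. This gives a map $\cF'\to\cF$ whose cone $\Xi$ lies in weights $>L$. By \eqref{eq:cell}, the diagonal of $\cF'$ belongs to $\Perf_{[0,L]}(\cF'^e)$. Hence $\cF\otimes_{\cF'}\cF$ is finite and lies in weights $\leq L+d$. Put
$$\Omega=\fib(\cF\otimes_{\cF'}\cF\to\cF)\simeq\Xi\otimes_{\cF'}\cF.$$
This bimodule is finite and lies in weights $[L,L+d]$. The map $\Xi\to\Omega$, $f\mapsto f\otimes1-1\otimes f$, has cone $\Xi\otimes_{\cF'}\Xi$, which lies in weights $>2L$.

Choose $\Omega^+\to\Omega\otimes\cP$ by Lemma \ref{lem:approx}. By (W2), the bimodule $\Omega^+$ is induced from some $Y_0\in\Perf_{[L-C,L+C]}((\cF'_\cP)^e)$. By (W1), the morphism $Y_0\to\Omega\otimes\cP$ lifts to $\Xi\otimes\cP$. We get a factorization
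$$\cF'_\cP\longrightarrow\cF^+:=\cF'_\cP\langle Y_0\rangle\longrightarrow\cF_\cP.$$
By \eqref{eq:cell}, the fiber of $\cF_\cP\otimes_{\cF^+}\cF_\cP\to\cF_\cP$ is $\cone(\Omega^+\to\Omega\otimes\cP)$, and $h^G$ vanishes on this cone. So \eqref{eq:End} shows that restriction is a quasi-isomorphism
\begin{equation}\label{eq:plus}
\End_{\cF_\cP}(F\otimes\cP)^G\xrightarrow{\ \sim\ }\End_{\cF^+}(F\otimes\cP)^G.
\end{equation}

By (W2) again, $Q^+$ is induced from a perfect $\cF'_\cP$-bimodule $Q_0$. Put
$$\cB=\cF'\times\cF',\qquad Y=\begin{pmatrix}Y_0&Q_0\\0&Y_0\end{pmatrix},\qquad\fF=\cB_\cP\langle Y\rangle,$$
where each copy of $Y_0$ is attached as above and $Q_0$ is attached by the zero map. Thus $\fF$ is a triangular algebra with diagonal entries $\cF^+$, and it maps to $\cF^\sharp\otimes\cP$. Let $\tilde F=(F\oplus F)\otimes\cP$. Then
$$\End_\fF(\tilde F)=\fib\bigl(\End_{\cF^+}(F\otimes\cP)^{\oplus2}\to h(Q^+)\bigr).$$
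By \eqref{eq:plus} and the choice of $Q^+$, restriction from $\cF^\sharp\otimes\cP$ to $\fF$ does not change the invariant endomorphisms of $\tilde F$. By Lemma \ref{lem:Q} these are $\cP^{\op}$. \qed

\section{The phantom on a hyperelliptic variety}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thmB}}
Take $\fF$ and $\tilde F$ from Proposition \ref{prop:model} and $\Lambda$ from Lemma \ref{lem:Lambda}, and forget the weights. Put
$$\fG=(\Lambda\otimes_R\fF)\rtimes G,\qquad K=(\Lambda\otimes_R\tilde F)\otimes_\Lambda(\Lambda\rtimes G).$$
Then $K$ is a perfect right $\Lambda\rtimes G$-module, that is, an object of $\Db(X_0)$. It carries commuting actions of $\fG$ on the left and $\cP$ on the right.

For $g\in G$ and $j\in\{0,1,2\}$, let $\Lambda_{g,j}$ be the $\Lambda$-bimodule corresponding to the pullback of $\cL^j$ to the graph of $g$ in $A\times A$. Put $H_{g,j}=\Hom_{\Lambda\otimes_k\Lambda^{\op}}(\Lambda,\Lambda_{g,j})$. The bimodule $K$ is induced from the diagonal subgroup of $G\times G$, and $\tilde F$ is perfect over $R$. So adjunction gives
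$$\Hom_{\fG\otimes(\Lambda\rtimes G)^{\op}}(K,K\otimes\cL^j)=\Bigl(\bigoplus_{g\in G}\Hom_\fF(\tilde F,H_{g,j}\otimes_R\tilde F)\Bigr)^G.$$
If $g\neq0$, the graph of $g$ misses the diagonal, so $H_{g,j}=0$. If $j\neq0$, then $H_{0,j}=0$, because $T_A$ is trivial and a nontrivial element of $\Pic^0(A)$ has no cohomology. Finally $H_{0,0}=R$ by Lemma \ref{lem:Lambda}. Therefore
\begin{equation}\label{eq:K}
\End(K)\simeq\cP^{\op},\qquad\Hom(K,K\otimes\cL)=\Hom(K,K\otimes\cL^2)=0.
\end{equation}

We now check the hypotheses of Theorem \ref{thm:Ef} for $\fG$, viewed as an algebra over $\Q$. For any $R$-algebra $\cB'$, the functor $\Lambda\otimes_R-$ takes the free bimodule $\cB'\otimes_R\cB'$ to $(\Lambda\otimes_R\cB')\otimes_\Lambda(\Lambda\otimes_R\cB')$. This is perfect over $k$, because $\Lambda$ is smooth. Perfection is preserved by taking crossed products with $G$. It is also preserved by passing from $k$ to $\Q$, since $k$ is a direct factor of $k\otimes_\Q k$.

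Thus $\fG$ is obtained by attaching finitely many perfect bimodules to a finite product of copies of the smooth and proper algebra $(\Lambda\rtimes G)\otimes\cP$. So $\fG$ is hfp. The last attachment is made to the smooth algebra $((\Lambda\otimes_R\cB)\rtimes G)\otimes\cP$. By \eqref{eq:K0}, every perfect bimodule over that algebra has class zero. By \eqref{eq:cell}, the diagonal of $\fG$ is a cone of two bimodules induced from it, so it has class zero too.

Theorem \ref{thm:Ef} presents $\fG$, up to Morita equivalence, as a quotient of a proper category $\cC_0$ over $\Q$ with a full exceptional collection. As $\fG$ is a direct factor of $\fG\otimes_\Q k$, it is a quotient of $\cC_0\otimes_\Q k$. Restriction of modules along a quotient is fully faithful, and remains so after tensoring with another algebra. So we may regard $K$ as an object of $\Db(X_0)\otimes_\Q\cC$, where $\cC$ is the category of finite $\cC_0$-modules, and \eqref{eq:K} still holds.

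The category $\cC$ has a full exceptional collection. By Theorem \ref{thm:app} it embeds in some $\Db(A_2)^{\otimes m}$. Extend scalars to $\C$ and put $\Phi=K\otimes_\cP-$. The required properties follow from \eqref{eq:K}. \qed

\subsection{Proof of Theorem \ref{thmA}}
Take $m$ and $\Phi$ from Theorem \ref{thmB}, and let $E_0,\dots,E_m$ be copies of $E$. Let the group $G'=G\times\langle g_0,\dots,g_m\rangle$, where $\langle g_0,\dots,g_m\rangle\cong(\Z/3\Z)^{m+1}$, act on $\tilde A\times E_0\times\dots\times E_m$ as follows:
\begin{itemize}
\item $G$ acts on $\tilde A$ as before;
\item $g_0$ acts by $\tau$ on $\tilde A$ and by $\rho$ on $E_0$;
\item for $j\geq1$, the element $g_j$ acts by $t_\eta$ on $E_{j-1}$ and by $\rho$ on $E_j$.
\end{itemize}
On $E_{j-1}\times E_j$, the element $g_j$ is the automorphism defining a bielliptic surface of type 5.

This action is free. An element with a nontrivial component in $G\times\langle g_0\rangle$ has no fixed point on $\tilde A$. Any other nontrivial element acts by a nontrivial translation on $E_{j-1}$, where $j$ is the least index such that $g_j$ occurs in it. So the quotient $X$ is hyperelliptic. Every factor $E$ is rotated by some element, by Lemma \ref{lem:code}(b) and the definition of the $g_j$. Hence $q(X)=0$. The group acts on the volume form by a character of order $3$, so $\omega_X$ has order $3$.

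Put $\bar E=E/\langle t_\eta\rangle$ and $\mathcal K=[\bar E/\langle\rho\rangle]$. Let $\chi$ be the inverse of the character of $\langle\rho\rangle$ on $H^1(\bar E,\cO)$. Then $\cO_{\mathcal K}$ and $\cO_{\mathcal K}\otimes\chi$ form an exceptional pair joined by a single $\Ext^1$, so they generate a copy of $\Db(A_2)$. We can therefore view $\Phi$ as a fully faithful functor to $\Db(X_0\times\mathcal K^m)$.

Forgetting $E_0$ gives a $G'$-equivariant map $\tilde A\times E_0\times\dots\times E_m\to\tilde A\times\bar E^m$. It descends to a morphism $\varphi:X\to X_0\times\mathcal K^m$. The group $G'$ acts on $H^1(E_0,\cO)$ through a nontrivial character of $\langle g_0\rangle$. Hence
$$\varphi_*\cO_X\simeq(\cO\oplus\cL^{\pm1}[-1])\otimes(\cO\oplus\mathcal M),$$
where the pullback of $\mathcal M$ to $\tilde A\times\bar E^m$ is a sum of nontrivial elements of $\Pic^0(\bar E^m)$.

Let $a,b$ be objects in the image of $\Phi$. Their pullbacks to $\tilde A\times\bar E^m$ are built from objects coming from $\tilde A$. By the K\"unneth formula, the terms involving $\mathcal M$ do not contribute to $\Hom(a,b\otimes\varphi_*\cO_X)$. So
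$$\Hom(\varphi^*a,\varphi^*b)=\Hom(a,b)\oplus\Hom(a,b\otimes\cL^{\pm1})[-1]=\Hom(a,b).$$
Thus $\varphi^*\Phi$ is fully faithful. Its image is admissible, because $\cP$ is smooth and proper. It is nonzero, and it is not all of $\Db(X)$ because $K_0(X)\neq0$.

For the last assertion, take the phantom of Example \ref{ex:Krah} and multiply $X$ by abelian varieties. \qed

\begin{rmk}
The dimension of $X$ is $10^{20}+m+1$. We have not tried to reduce the first number or to estimate $m$, and we do not know the least dimension of a counterexample. Since $\cL$ is numerically trivial, any subcategory orthogonal to its twist by $\cL$ has zero Euler form. So our method does not decide whether a hyperelliptic variety can have a decomposition in which both components have nonzero Euler form.
\end{rmk}

\appendix
\section{Exceptional collections and finite posets}

Orlov showed that categories with a full exceptional collection embed in derived categories of towers of projective bundles \cite{Or}. We need a version with a combinatorial target. For a finite poset $\Pi$, let $D(\Pi)$ be the derived category of functors from $\Pi$ to finite complexes of $\Q$-vector spaces. Let $P_\pi$ be the projective functor which equals $\Q$ on the elements $\geq\pi$ and $0$ elsewhere.

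\begin{thm}\label{thm:app}
Every proper pretriangulated dg category $\cC$ over $\Q$ with a full exceptional collection embeds fully faithfully in $\Db(A_2)^{\otimes m}$ for some $m$.
\end{thm}

We first realize the objects of $D(\Pi)$ by spaces. Let $\Pi_0$ be $\Pi$ with a least element $-\infty$ adjoined, and embed $D(\Pi)$ in $D(\Pi_0)$ by extension by zero.

\begin{lemma}\label{lem:space}
For every $Z\in D(\Pi)$ there are an integer $s$, a finite poset $\Sigma$ and an order preserving map $p:\Sigma\to\Pi_0$ such that, functorially in $V\in D(\Pi)$,
$$\Hom(Z[s],V)\simeq\operatorname{holim}_\Sigma\,p^*V.$$
\end{lemma}

\begin{proof}
After a shift, $Z$ is a complex of finite sums of functors $P_\pi$ in homological degrees $[l,2l-2]$, for some $l\geq2$. We build a finite CW complex $T$. It has a base point labelled $-\infty$, and one $j$-cell labelled $\pi$ for each summand $P_\pi$ in degree $j$. The cells with label $\leq\pi$ will form a subcomplex $T_\pi$, and the reduced cellular chains of the $T_\pi$ will form the complex $Z$.

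Suppose that the cells of dimension $<j$ have been attached. The differential of a summand $P_\pi$ in degree $j$ is a class in $\tilde H_{j-1}(T_\pi,\Q)$. The space $T_\pi$ is $(l-1)$-connected and $j-1<2l-1$. By the rational Hurewicz theorem, a nonzero multiple of this class is represented by a sphere. Attach a cell along that sphere, and rescale the generator of $P_\pi$.

Using simplicial approximation and mapping cones, we may assume that $T$ is triangulated and the $T_\pi$ are subcomplexes. Let $\Sigma$ be the poset of simplices, and let $p$ give the label of the cell containing the interior of a simplex. The left Kan extension $p_!\Q$ is the functor $\pi\mapsto C_*(T_\pi,\Q)$. So there is a triangle $P_{-\infty}\to p_!\Q\to Z$. Since $V(-\infty)=0$, we get $\Hom(Z,V)=\Hom(p_!\Q,V)=\operatorname{holim}_\Sigma p^*V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:app}]
We show by induction on the length of the collection that $\cC$ embeds in some $D(\Pi)$. Let $\cC'$ be generated by all but the first exceptional object, and embed it in $D(\Pi)$. The category $\cC$ is the gluing of $\Db(\Q)$ and $\cC'$ along an object $Z\in\cC'$. So it embeds in the category of triples
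$$(V_0,V,f),\qquad V_0\in\Db(\Q),\quad V\in D(\Pi),\quad f:V_0\to\Hom(Z,V).$$
Shifting $Z$ does not change this category up to equivalence. By Lemma \ref{lem:space}, we may therefore replace $\Hom(Z,V)$ by $\operatorname{holim}_\Sigma p^*V$.

Let $\Pi'=\Pi_0\sqcup\{*\}\sqcup\Sigma$. Keep the orders on $\Pi_0$ and $\Sigma$. For $\sigma\in\Sigma$, declare that $*<\sigma$, and that $\pi<\sigma$ whenever $\pi\leq p(\sigma)$. An object of $D(\Pi')$ consists of $V\in D(\Pi_0)$, $V_0\in\Db(\Q)$ and $V_1\in D(\Sigma)$, together with maps $p^*V\to V_1$ and $V_0\to\operatorname{holim}_\Sigma V_1$. Our category of triples is the full subcategory on which $V(-\infty)=0$ and $p^*V\to V_1$ is an isomorphism. This completes the induction.

Finally, sending an element to the set of elements below it makes a poset with $m$ elements a full subposet of $\{0<1\}^m$. Left Kan extension along this inclusion is fully faithful, and $D(\{0<1\}^m)=\Db(A_2)^{\otimes m}$.
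\end{proof}

\end{document}
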